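\documentclass[a4paper,10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\allowdisplaybreaks

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\na}{\nabla}
\newcommand{\io}{\int_\Omega}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\nep}{n_\eps}
\newcommand{\cep}{c_\eps}
\newcommand{\uep}{u_\eps}
\newcommand{\mep}{m_\eps}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\weakstarto}{\overset{*}{\rightharpoonup}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of eventual smoothness and stabilization in a
chemotaxis-fluid system with logistic source}
\author{Claude}
\date{Autonomous unpublished manuscript}

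\begin{document}
\maketitle

\begin{abstract}
\noindent Lankeit proved that in smooth bounded domains $\Om\subset\R^3$ the system
\begin{align*}
 n_t+u\cdot\na n&=\Delta n-\chi\na\cdot(n\na c)+\kappa n-\mu n^2,\\
 c_t+u\cdot\na c&=\Delta c-nc,\\
 u_t+(u\cdot\na)u&=\Delta u+\na P+n\na\Phi+f,\qquad \na\cdot u=0
\end{align*}
has global weak solutions which are eventually smooth and tend to $(\frac\kappa\mu,0,0)$.
We give a short proof, for all $\chi,\kappa\ge0$ and $\mu>0$. The quantity
$\|n-\frac\kappa\mu\|_{L^2}^2+\|\Delta c\|_{L^2}^2+\|\na u\|_{L^2}^2$ is integrable over
$(0,\infty)$ and, with a constant weight on its first term, satisfies a cubic differential
inequality. Leray's argument for the Navier--Stokes equations therefore applies to the whole
system at once. No smallness of $c$ is needed.

\smallskip\noindent
\textbf{Math Subject Classification (2020):} 35B40, 35B65, 35K55, 35Q30, 92C17
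\end{abstract}

\section{Introduction}

Crowded bacteria die. In the model studied here, this fact limits more than the size of the
population: it also limits the total amount by which the population can ever stir the water in
which it swims, or disturb the distribution of the oxygen it consumes. The purpose of this article
is to show that these limits alone lead quickly to eventual regularity.

Let $n$ be the density of the bacteria, $c$ the concentration of oxygen, and $u$ and $P$ the
velocity and pressure of the fluid. Cells and oxygen diffuse and are carried along by the flow. The
cells consume oxygen, swim up its gradient, and drive the fluid by their weight in a potential
$\Phi$. Adding a logistic growth law and an external force $f$ to the model of Tuval et
al.~\cite{Tuval}, one arrives at
\begin{equation}\label{sys}
\begin{aligned}
 n_t+u\cdot\na n&=\Delta n-\chi\na\cdot(n\na c)+\kappa n-\mu n^2&&\text{in }\Om\times(0,\infty),\\
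 c_t+u\cdot\na c&=\Delta c-nc&&\text{in }\Om\times(0,\infty),\\
 u_t+(u\cdot\na)u&=\Delta u+\na P+n\na\Phi+f,\quad\na\cdot u=0&&\text{in }\Om\times(0,\infty),\\
 \partial_\nu n=\partial_\nu c&=0,\quad u=0&&\text{on }\partial\Om\times(0,\infty),\\
 (n,c,u)(\cdot,0)&=(n_0,c_0,u_0)&&\text{in }\Om.
\end{aligned}
\end{equation}

For $\kappa=\mu=0$, $f=0$ and convex $\Om$, Winkler obtained global classical solutions in two
dimensions \cite{W12}, and in three dimensions global weak solutions \cite{W16} which eventually
become smooth and stabilize \cite{W17}. Weak solutions in the presence of a growth term were
constructed by Vorotnikov \cite{Vor} and, under other boundary conditions, by Braukhoff \cite{Bra}.
The fluid-free version of \eqref{sys} is treated in \cite{LW}, and the version with signal
production in \cite{W19,W22}. Recent preprints of Shi, Wang and Yang establish global regularity
for consumption models without logistic term, either with a Stokes fluid in $\R^3$ \cite{SWY1} or
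without fluid \cite{SWY2}. They do not cover \eqref{sys}, which contains the three-dimensional
Navier--Stokes equations.

The long-term behaviour of \eqref{sys} in three dimensions was determined by Lankeit \cite{L16},
and it is his two theorems that we prove again. We assume that
\begin{equation}\label{init}
 n_0\in C^0(\Ombar),\quad c_0\in W^{1,q}(\Om),\quad u_0\in D(A^\alpha),\qquad
 n_0>0\text{ and }c_0>0\text{ in }\Ombar,
\end{equation}
where $q>3$, $\alpha\in(\frac34,1)$ and $A$ is the Stokes operator in $L^2_\sigma(\Om)$, and that
for some $\beta\in(0,1)$
\begin{equation}\label{force}
 \Phi\in C^{1+\beta}(\Ombar),\qquad
 f\in L^2((0,\infty);L^{\frac65}(\Om))\cap L^\infty(\Om\times(0,\infty))
 \cap C^{\beta,\frac\beta2}(\Ombar\times[0,\infty)).
\end{equation}
The further hypothesis $\|f(\cdot,t)\|_{L^{3/2}(\Om)}\to0$ of \cite{L16} will not be used.

\begin{theorem}\label{thm:ex}
Let $\Om\subset\R^3$ be a bounded domain with smooth boundary, let $\chi,\kappa\ge0$ and $\mu>0$,
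and assume \eqref{init} and \eqref{force}. Then \eqref{sys} has a global weak solution $(n,c,u)$ in
the sense of Definition~\ref{def:weak}. It is the limit of a sequence of solutions of
\eqref{epssys}, almost everywhere and in the topologies of Proposition~\ref{prop:limit}.
\end{theorem}

\begin{theorem}\label{thm:main}
For the solution from Theorem~\ref{thm:ex} there are $T>0$ and $\gamma\in(0,1)$ such that
\[
 n,\,c,\,u\in C^{2+\gamma,1+\frac\gamma2}(\Ombar\times[T,\infty)),
\]
and $(n,c,u)(\cdot,t)\to(\frac\kappa\mu,0,0)$ in $C^1(\Ombar)$ as $t\to\infty$.
\end{theorem}

In \cite{L16}, existence rests on a coupled functional containing $\io|\na c|^2/c$, whose treatment
requires inequalities for $D^2\ln c$ and estimates of boundary integrals. Regularity is then
reached by a chain of arguments modelled on \cite{W17}: a lower bound for the mass, decay of
$\|c\|_{L^\infty}$ uniformly in the approximation, an estimate for $\io n^p(\eta-c)^{-\theta}$ once
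$c$ is small, and a separate small-data fixed point argument for $u$.

We need none of these steps. For the approximate solutions and a suitable constant $\Lambda$ we show
that
\[
 y=\Lambda\io\Big(n-\frac\kappa\mu\Big)^2+\io|\Delta c|^2+\io|\na u|^2
 \qquad\text{satisfies}\qquad \int_0^\infty y\le C\quad\text{and}\quad y'\le K(1+y)^3.
\]
The first estimate (Lemma~\ref{lem:diss}) comes from testing the equations one after another, and
it is also the basis for the construction of weak solutions. The second (Lemma~\ref{lem:odi})
follows from a single application of H\"older's inequality to all nonlinear terms. Together they
bound $y$ at late times, and linear theory turns this into smoothness
(Lemmata~\ref{lem:L12}--\ref{lem:schauder}). The decay of $c$ is proved last, when the solution is
already classical (Lemma~\ref{lem:conv}). This order also takes care of $\kappa=0$. That case is
included in the statement in \cite{L16}, but the positive lower bound for the mass used there holds
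only for $\kappa>0$, since $\io n\le|\Om|/(\mu t)$ if $\kappa=0$.

Several ingredients are borrowed. Combining an integrable dissipation rate with a cubic
differential inequality is the classical form of Leray's argument \cite{Leray}. Superlinear
differential inequalities for other coupled functionals have been used in chemotaxis before: see
\cite{L15} and recently \cite{TZK} for $\io n^2+\io|\na c|^4$ in Keller--Segel systems on convex
domains, and \cite{W23} for a version of Leray's structure theorem. The approximation is that of
\cite{W16,L16}. The functional $\io(n-\frac\kappa\mu\ln n)$ is taken from \cite{W19,L16}. The
proof of Lemma~\ref{lem:entropy} follows the fluid-free argument of \cite{L15}, and linear
regularity theory is combined with temporal cut-offs as in \cite{W17,L16}. Our contribution is the
observation that the single quantity $y$ has both properties above.

\medskip\noindent\textbf{Notation.}
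We write $\|\cdot\|_p$ for the norm of $L^p(\Om)$ and $\calP$ for the Helmholtz projection, and put
$n_*:=\frac\kappa\mu$ and $M:=\|c_0\|_\infty$. For a cylinder $Q$, the space $W^{2,1}_p(Q)$
consists of all $w$ with $w,\na w,D^2w,w_t\in L^p(Q)$. Constants $C$ may change from line to line.
Unless stated otherwise, they depend neither on $\eps$ nor on time. In proofs that involve only
approximate solutions we omit the index $\eps$.

\section{Existence of weak solutions}

For $\eps>0$ let $F_\eps(s):=\frac1\eps\ln(1+\eps s)$ and $Y_\eps:=(1+\eps A)^{-1}$. With
$\mep:=\nep-n_*$, the approximate problem of \cite{L16} reads
\begin{equation}\label{epssys}
\begin{aligned}
 n_{\eps t}+\uep\cdot\na\nep&=\Delta\nep-\chi\na\cdot\big(\nep F_\eps'(\nep)\na\cep\big)-\mu\nep\mep,\\
 c_{\eps t}+\uep\cdot\na\cep&=\Delta\cep-F_\eps(\nep)\cep,\\
 u_{\eps t}+A\uep&=\calP\big[\mep\na\Phi+f-(Y_\eps\uep\cdot\na)\uep\big],
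\end{aligned}
\end{equation}
with the initial and boundary conditions of \eqref{sys}. Here we have used $\calP\na\Phi=0$. For
$s\ge0$,
\[
 0\le F_\eps(s)\le s,\qquad 0<F_\eps'(s)\le1,\qquad sF_\eps'(s)\le\tfrac1\eps,\qquad
 (sF_\eps'(s))'=F_\eps'(s)^2.
\]
By the spectral theorem, $Y_\eps$ increases neither $\|v\|_2$ nor $\|\na v\|_2=\|A^{1/2}v\|_2$, it
satisfies $\|AY_\eps v\|_2\le\frac1\eps\|v\|_2$, and $Y_\eps v\to v$ in $L^2_\sigma(\Om)$ as
$\eps\to0$.

\subsection{Linear theory}

Besides standard embedding, compactness and comparison theorems, we use the following facts. All
of them concern linear equations with constant coefficients.

\smallskip\noindent\textbf{(E)} \emph{Elliptic estimates.}
If $k\in\{0,1\}$ and $w\in H^2(\Om)$ satisfies $\partial_\nu w=0$ and $\Delta w\in H^k(\Om)$, then
$\|\na w\|_{H^{k+1}}\le C\|\Delta w\|_{H^k}$. Moreover, $\|v\|_{H^2}\le C\|Av\|_2$ for $v\in D(A)$,
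and $D(A^\alpha)\hookrightarrow C^0(\Ombar)\cap H_0^1(\Om)$; see \cite{Sohr,Henry}.

\smallskip\noindent\textbf{(S)} \emph{Semigroup estimates} (\cite[Lemma 1.3]{W10},
\cite[Sec.~2]{CL}). The Neumann heat semigroup is order preserving, and strongly continuous on
$C^0(\Ombar)$ and $W^{1,q}(\Om)$. On bounded time intervals,
\[
 \|e^{t\Delta}\na\cdot g\|_\infty\le Ct^{-\frac12-\frac3{2q}}\|g\|_q,\qquad
 \|e^{t\Delta}g\|_{W^{1,q}}\le Ct^{-\frac12}\|g\|_q,\qquad
 \|A^\alpha e^{-tA}\calP g\|_2\le Ct^{-\alpha}\|g\|_2.
\]

\smallskip\noindent\textbf{(R)} \emph{Maximal regularity} (\cite{DHP,GS}).
Let $Q=\Om\times I$ with a bounded interval $I$, let $1<p<\infty$ and $G\in L^p(Q)$. Each of the
problems
\begin{equation}\label{lin}
 w_t-\Delta w=G,\quad\partial_\nu w|_{\partial\Om}=0,\qquad\text{and}\qquad w_t+Aw=\calP G
\end{equation}
has a unique solution $w\in W^{2,1}_p(Q)$ with zero initial value, and
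$\|w\|_{W^{2,1}_p(Q)}\le C\|G\|_{L^p(Q)}$. By \cite[Lemma II.3.3]{LSU}, this norm controls $\na w$
in $L^{5p/(5-p)}(Q)$ if $p<5$, and it controls $w$ and $\na w$ in
$C^{\sigma,\frac\sigma2}(\overline Q)$ if $0<\sigma<1-\frac5p$.

\smallskip\noindent\textbf{(H)} \emph{Schauder estimates} (\cite[Thm.~IV.5.3]{LSU},
\cite[Thm.~1.1]{Sol}). If in addition $G\in C^{\sigma,\frac\sigma2}(\overline Q)$ for some
$\sigma\in(0,1)$ and $G$ vanishes near the initial time, then
$\|w\|_{C^{2+\gamma,1+\gamma/2}(\overline Q)}\le C\|G\|_{C^{\sigma,\sigma/2}(\overline Q)}$, with
$\gamma=\sigma$ for the heat equation and $\gamma=\frac\sigma2$ for the Stokes system. (In the
latter case the cited theorem is applied to $\calP G$. This lies in
$C^{\gamma,\frac\gamma2}(\overline Q)$ because $G\in C^{\frac\gamma2}(\overline I;C^\gamma(\Ombar))$
and $\calP$ is bounded on $C^\gamma(\Ombar)$.)

\smallskip
Each component $w$ of a solution of \eqref{epssys} solves one of the problems \eqref{lin} with
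$G=g-(b\cdot\na)w$, where
\begin{equation}\label{table}
\begin{aligned}
 &\text{for }w=\uep:&\quad b&=Y_\eps\uep,&\quad g&=\mep\na\Phi+f,\\
 &\text{for }w=\cep:& b&=\uep,& g&=-F_\eps(\nep)\cep,\\
 &\text{for }w=\nep:& b&=\uep+\chi F_\eps'(\nep)^2\na\cep,&
 g&=-\chi\nep F_\eps'(\nep)\Delta\cep-\mu\nep\mep.
\end{aligned}
\end{equation}

\subsection{Local existence}

The following lemma is proved by the usual contraction argument (compare \cite[Lemma 2.1]{W12}).
Let $X:=C^0(\Ombar)\times W^{1,q}(\Om)\times D(A^\alpha)$.

\begin{lemma}\label{lem:loc}
For each $\eps>0$ there are $T_\eps\in(0,\infty]$ and a solution
$(\nep,\cep,\uep)\in C^0([0,T_\eps);X)$ of \eqref{epssys} with components in
$C^{2,1}(\Ombar\times(0,T_\eps))$, which is unbounded in $X$ if $T_\eps<\infty$. It satisfies
$\nep>0$ and $0\le\cep\le M$ in $\Ombar\times[0,T_\eps)$.
\end{lemma}

\begin{proof}
Extend $F$ to an odd function on $\R$ and consider
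\begin{equation}\label{duhamel}
\begin{aligned}
 n(t)&=e^{t\Delta}n_0-\int_0^te^{(t-s)\Delta}
   \big[\na\cdot\big(nu+\chi nF'(n)\na c\big)+\mu nm\big]\,ds,\\
 c(t)&=e^{t\Delta}c_0-\int_0^te^{(t-s)\Delta}\big[u\cdot\na c+F(n)c\big]\,ds,\\
 u(t)&=e^{-tA}u_0+\int_0^te^{-(t-s)A}\calP\big[m\na\Phi+f-(Yu\cdot\na)u\big]\,ds.
\end{aligned}
\end{equation}
The flux $nu+\chi nF'(n)\na c$, the product $nm$ and the last two brackets are Lipschitz on bounded
subsets of $X$, with values in $L^q$, $C^0$, $L^q$ and $L^2$, respectively. The singularities in
(S) are integrable. Hence Banach's fixed point theorem solves \eqref{duhamel} for a time that
depends only on $\eps$ and a bound for the data in $X$. Continuation gives $T_\eps$ and the
extensibility criterion.

For regularity we work locally in $(0,T_\eps)$, using temporal cut-offs. Suppose that in
\eqref{table} the functions $w$ and $b$ are bounded, $\na w\in L^2$ and $g\in L^{10}$. Then (R),
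applied with $p=2,\frac{10}3,10$ in turn, gives $w\in W^{2,1}_{10}$. This applies to $u$ and $c$,
and afterwards to $n$; here $\na n\in L^2$ because $n$ solves a heat equation with right-hand side
in $L^2_{loc}([0,T_\eps);(H^1)^*)$. Now all right-hand sides are H\"older continuous, and (H) shows
that the solution is classical.

By continuity, $n>0$ for small $t$. From then on $n$ solves a linear homogeneous equation with
locally bounded coefficients, so it stays positive. Finally, $0\le c\le M$ by comparison.
\end{proof}

\subsection{The total dissipation is finite}

The next lemma is the first of our two main estimates. Each of its four steps uses only the
preceding ones, so no cancellation between different equations is needed.

\begin{lemma}\label{lem:diss}
There is $C>0$ such that for all $\eps>0$ and $t\in(0,T_\eps)$
\begin{equation}\label{diss}
 \|\na\cep(t)\|_2^2+\|\uep(t)\|_2^2
 +\int_0^t\Big(\|\mep\|_2^2+\|\Delta\cep\|_2^2+\|\na\uep\|_2^2\Big)\le C
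\end{equation}
and
\begin{equation}\label{loglower}
 \io\ln\nep(t)\ge-C-\mu\int_0^t\!\io\nep.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} Testing the second equation by $c$ gives
$\int_0^t\|\na c\|_2^2\le\frac12\|c_0\|_2^2$.

\emph{Step 2.} Testing the first equation by $\frac1n$ gives
\[
 \ddt\io\ln n=\io|\na\ln n|^2-\chi\io F'(n)\na\ln n\cdot\na c-\mu\io m
 \ge-\frac{\chi^2}4\|\na c\|_2^2-\mu\io m.
\]
As $m\le n$, Step 1 now yields \eqref{loglower}. Since $\ddt\io n=-\mu\io nm$, we also obtain
\[
 \ddt\io(n-n_*\ln n)+\mu\|m\|_2^2\le\frac{n_*\chi^2}4\|\na c\|_2^2.
\]
The function $s\mapsto s-n_*\ln s$ is bounded below on $(0,\infty)$, also if $n_*=0$. Hence
$\int_0^t\|m\|_2^2\le C$.

\emph{Step 3.} Testing the third equation by $u$ and using $\|u\|_6\le C\|\na u\|_2$, we find
\[
 \ddt\|u\|_2^2+\|\na u\|_2^2\le C\big(\|m\|_2^2+\|f\|_{6/5}^2\big).
\]
By Step 2 and \eqref{force}, $\|u(t)\|_2^2+\int_0^t\|\na u\|_2^2\le C$.

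\emph{Step 4.} We test the second equation by $-\Delta c$. Because
$\io u\cdot\na|\na c|^2=0$, integration by parts gives
\begin{align*}
 \frac12\ddt\|\na c\|_2^2+\|\Delta c\|_2^2
 &=-\io\na c\cdot(\na u\,\na c)+\io\big(F(n)-F(n_*)\big)c\,\Delta c-F(n_*)\|\na c\|_2^2\\
 &\le\|\na u\|_2\|\na c\|_4^2+M\|m\|_2\|\Delta c\|_2.
\end{align*}
Moreover,
\[
 \|\na c\|_4^4=-\io c\,\na\cdot(|\na c|^2\na c)\le CM\|\na c\|_4^2\|D^2c\|_2,
\]
so that $\|\na c\|_4^2\le C\|\Delta c\|_2$ by (E). Young's inequality leads to
\[
 \ddt\|\na c\|_2^2+\|\Delta c\|_2^2\le C\big(\|\na u\|_2^2+\|m\|_2^2\big),
\]
and Steps 2 and 3 complete the proof.
\end{proof}

For fixed $\eps$, these bounds rule out blow-up.

\begin{lemma}\label{lem:global}
For every $\eps>0$ we have $T_\eps=\infty$.
\end{lemma}

\begin{proof}
Testing the first equation by $m$ and discarding $-\mu\io nm^2\le0$, we obtain
\begin{equation}\label{mL2}
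 \ddt\|m\|_2^2+\|\na m\|_2^2\le\chi^2\|nF'(n)\na c\|_2^2.
\end{equation}
Suppose that $T_\eps<\infty$; in this proof, bounds may depend on $\eps$ and $T_\eps$. By
\eqref{mL2}, \eqref{diss} and $nF'(n)\le\frac1\eps$, the norm $\|n\|_2$ is bounded. So are
$\|F(n)\|_q$, because $F(s)^q\le Cs^2$, and $\|Yu\|_\infty\le\frac C\eps\|u\|_2$. Now apply (S) to
\eqref{duhamel}, from the last line to the first, using $-\mu nm\le\kappa n$ in the first. Each of
the functions $\phi=\|A^\alpha u\|_2$, $\phi=\|c\|_{W^{1,q}}$ and $\phi=\|n\|_\infty$ satisfies
\[
 \phi(t)\le C+C\int_0^t(t-s)^{-\theta}\phi(s)\,ds\qquad\text{with some }\theta<1
\]
once its predecessors are known to be bounded. By the singular Gronwall lemma
\cite[Lemma 7.1.1]{Henry}, all three are bounded. This contradicts Lemma~\ref{lem:loc}.
\end{proof}

Compactness of $\nep$ requires one more estimate. It is immediate, since $\Delta\cep$ is already
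under control.

\begin{lemma}\label{lem:entropy}
For every $T>0$ there is $C(T)>0$ such that for all $\eps>0$
\[
 \int_0^T\!\!\io|\na\nep|^{\frac43}+\int_0^T\!\!\io\nep^2(\ln\nep)_+\le C(T).
\]
\end{lemma}

\begin{proof}
For $s>0$ we have $(\kappa s-\mu s^2)\ln s\le C-\frac\mu2s^2(\ln s)_+$. Testing the first equation
by $\ln n$ thus gives
\[
 \ddt\io(n\ln n-n)+\io\frac{|\na n|^2}n+\frac\mu2\io n^2(\ln n)_+
 \le C-\chi\io F(n)\Delta c\le C+\chi\|n\|_2\|\Delta c\|_2.
\]
We integrate, using \eqref{diss} and $s\ln s-s\ge-1$, and note that
$|\na n|^{\frac43}\le\frac{|\na n|^2}n+n^2$.
\end{proof}

\subsection{Passage to the limit. Proof of Theorem \ref{thm:ex}}

We use the solution concept of \cite{L16}.

\begin{definition}\label{def:weak}
A triple $(n,c,u)$ with
\begin{gather*}
 n\in L^2_{loc}([0,\infty);L^2(\Om))\cap L^{\frac43}_{loc}([0,\infty);W^{1,\frac43}(\Om)),\\
 c\in L^2_{loc}([0,\infty);H^1(\Om)),\qquad u\in L^2_{loc}([0,\infty);H^1_{0,\sigma}(\Om))
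\end{gather*}
is called a weak solution of \eqref{sys} if
\begin{align*}
 -\int_0^\infty\!\!\io n\varphi_t-\io n_0\varphi(\cdot,0)
 &=\int_0^\infty\!\!\io\big[(nu+\chi n\na c-\na n)\cdot\na\varphi+(\kappa n-\mu n^2)\varphi\big],\\
 -\int_0^\infty\!\!\io c\varphi_t-\io c_0\varphi(\cdot,0)
 &=\int_0^\infty\!\!\io\big[(cu-\na c)\cdot\na\varphi-nc\varphi\big],\\
 -\int_0^\infty\!\!\io u\cdot\psi_t-\io u_0\cdot\psi(\cdot,0)
 &=\int_0^\infty\!\!\io\big[(u\otimes u-\na u):\na\psi+(n\na\Phi+f)\cdot\psi\big]
\end{align*}
for all $\varphi\in C_0^\infty(\Ombar\times[0,\infty))$ and all solenoidal
$\psi\in C_0^\infty(\Ombar\times[0,\infty);\R^3)$ that vanish on $\partial\Om$.
\end{definition}

\begin{proposition}\label{prop:limit}
There are a sequence $\eps_j\searrow0$ and a weak solution $(n,c,u)$ of \eqref{sys} such that, as
$\eps=\eps_j\searrow0$, we have $(\nep,\cep,\uep)\to(n,c,u)$ a.e.\ in $\Om\times(0,\infty)$ and
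\begin{align*}
 \nep&\to n\ \text{ in }L^2(Q_T)\text{ and }L^{\frac43}((0,T);L^r(\Om)),&
 \na\nep&\weakto\na n\ \text{ in }L^{\frac43}(Q_T),\\
 \cep&\to c\ \text{ in }C^0([0,T];L^p(\Om)),&
 \na\cep&\weakstarto\na c\ \text{ in }L^\infty((0,T);L^2(\Om)),\\
 \uep&\to u\ \text{ in }L^2((0,T);L^p(\Om)),&
 \na\uep&\weakto\na u\ \text{ in }L^2(Q_T),\\
 Y_\eps\uep&\to u\ \text{ in }L^2(Q_T),&
 \cep&\weakstarto c\ \text{ in }L^\infty(Q_T)
\end{align*}
for all $T>0$, $r\in[1,\frac{12}5)$ and $p\in[1,6)$, where $Q_T:=\Om\times(0,T)$.
\end{proposition}

\begin{proof}
Fix $T>0$. By Lemmata~\ref{lem:diss} and \ref{lem:entropy}, the functions $\nep$, $\cep$, $\uep$
are bounded in $L^{\frac43}((0,T);W^{1,\frac43})$, $L^\infty((0,T);H^1)$ and
$L^2((0,T);H^1_{0,\sigma})$, respectively. All fluxes and sources in the first and third equations
are bounded in $L^1(Q_T)$, and those in the second in $L^2(Q_T)$. Since
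$H^3\hookrightarrow W^{1,\infty}$, the three time derivatives are bounded in
\[
 L^1((0,T);(H^3)^*),\qquad L^2((0,T);(H^1)^*),\qquad L^1((0,T);(H^3\cap H^1_{0,\sigma})^*).
\]
The embeddings $W^{1,\frac43}\hookrightarrow L^r$ and $H^1\hookrightarrow L^p$ are compact. The
Aubin--Lions lemma \cite[Cor.~4]{Simon}, weak compactness and a diagonal argument therefore give all
the assertions on convergence, except for the strong convergence of $\nep$ and $Y_\eps\uep$ in
$L^2(Q_T)$.

By Lemma~\ref{lem:entropy}, the family $(\nep^2)$ is uniformly integrable on $Q_T$. The functions
$\nep$, $F_\eps(\nep)$ and $\nep F_\eps'(\nep)$ lie between $0$ and $\nep$ and tend to $n$ a.e., so
by Vitali's theorem they tend to $n$ in $L^2(Q_T)$. Also,
$\|Y_\eps\uep-u\|_2\le\|\uep-u\|_2+\|Y_\eps u-u\|_2\to0$ in $L^2(0,T)$ by dominated convergence.
Each nonlinear term in the weak formulation of \eqref{epssys} is now the product of a strongly and a
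weakly convergent factor in $L^2(Q_T)$, and we may pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Combine Lemmata~\ref{lem:loc} and \ref{lem:global} with Proposition~\ref{prop:limit}.
\end{proof}

\section{Eventual smoothness and asymptotics}

\subsection{A differential inequality for the dissipation rate}

For $\eps>0$ and $t>0$ we put
\[
 y_\eps(t):=(1+2M^2)\|\mep(t)\|_2^2+\|\Delta\cep(t)\|_2^2+\|\na\uep(t)\|_2^2.
\]
Lemma~\ref{lem:diss} says that
\begin{equation}\label{yint}
 \sup_{\eps>0}\int_0^\infty y_\eps<\infty.
\end{equation}
By (E) and the embedding $H^1\hookrightarrow L^6$, this quantity controls all the drifts in
\eqref{table}:
\begin{equation}\label{V}
 \|V_\eps\|_6^2\le Cy_\eps,\qquad\text{where }V_\eps:=|\na\cep|+|\uep|+|Y_\eps\uep|.
\end{equation}
Here is our second main estimate.

\begin{lemma}\label{lem:odi}
There is $K>0$ such that for every $\eps>0$ the function $y_\eps$ is locally absolutely continuous
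in $(0,\infty)$ and satisfies $y_\eps'\le K(1+y_\eps)^3$ almost everywhere.
\end{lemma}

\begin{proof}
Let $h:=F(n)c+u\cdot\na c$, so that $c_t-\Delta c=-h$ with $h\in C^0((0,\infty);H^1(\Om))$. We first
record the linear energy inequality
\begin{equation}\label{H2}
 \ddt\|\Delta c\|_2^2+\|\na\Delta c\|_2^2\le\|\na h\|_2^2.
\end{equation}
To justify it, expand $c$ and $h$ in orthonormal Neumann eigenfunctions of $-\Delta$, with
eigenvalues $\lambda_k$ and coefficients $a_k$ and $h_k$. From $a_k'+\lambda_ka_k=-h_k$ we get
\[
 (\lambda_k^2a_k^2)'+\lambda_k^3a_k^2\le\lambda_kh_k^2\qquad\text{and}\qquad
 |(\lambda_k^2a_k^2)'|\le3\lambda_k^3a_k^2+\lambda_kh_k^2.
\]
Integration and summation show that $\Delta c\in L^2_{loc}((0,\infty);H^1)$, that
$\|\Delta c\|_2^2$ is locally absolutely continuous, and that \eqref{H2} holds a.e.

Now put
\[
 W:=n+|D^2c|+|\na u|,\qquad z:=\|\na m\|_2^2+\|\na\Delta c\|_2^2+\|Au\|_2^2,
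\]
and note that $|\na h|\le M|\na m|+VW$. From \eqref{mL2}, from \eqref{H2}, and from the third
equation tested by $Au$, we obtain
\begin{align*}
 \ddt\|m\|_2^2+\|\na m\|_2^2&\le\chi^2\|VW\|_2^2,\\
 \ddt\|\Delta c\|_2^2+\|\na\Delta c\|_2^2&\le2\|VW\|_2^2+2M^2\|\na m\|_2^2,\\
 \ddt\|\na u\|_2^2+\|Au\|_2^2&\le2\|VW\|_2^2+2\|m\na\Phi+f\|_2^2.
\end{align*}
We multiply the first line by $1+2M^2$ and add. As $\na\Phi$ and $f$ are bounded,
\[
 y'+z\le C\|VW\|_2^2+C(1+y).
\]
By (E) and Sobolev's inequality, $\|W\|_2^2\le C(1+y)$ and $\|W\|_6^2\le C(1+y+z)$. H\"older's
inequality and \eqref{V} give
\[
 \|VW\|_2^2\le\|V\|_6^2\,\|W\|_2\,\|W\|_6\le C(1+y)^{\frac32}(1+y+z)^{\frac12},
\]
and Young's inequality yields $y'+z\le z+K(1+y)^3$.
\end{proof}

\subsection{Smoothing on short time intervals}

We fix $\tau:=\frac1{96K}$ and, for $t_0>0$ and $k\in\{0,\dots,4\}$, write
\[
 I_k:=(t_0+k\tau,\,t_0+6\tau).
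\]
Our aim is to show that the single inequality $y_\eps(t_0)\le1$ implies bounds in
$W^{2,1}_6(\Om\times I_4)$. All constants in this subsection are independent of $t_0$ and $\eps$.

\begin{lemma}\label{lem:L12}
There is $C>0$ such that $y_\eps(t_0)\le1$ implies $\|V_\eps\|_6\le C$ on $I_0$ and
$\|\nep\|_{12}\le C$ on $I_1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:odi}, $\ddt(1+y)^{-2}\ge-2K$. Hence $(1+y)^{-2}\ge\frac14-12K\tau=\frac18$ on
$I_0$, and the first claim follows from \eqref{V}.

Let $w:=n^6$. Testing the first equation by $12n^{11}$ gives
\[
 \ddt\|w\|_2^2+\frac{11}3\|\na w\|_2^2+12\mu\io n^{13}
 \le22\chi\|Vw\|_2\|\na w\|_2+12\kappa\|w\|_2^2.
\]
On $I_0$ we have $\|Vw\|_2^2\le\|V\|_6^2\|w\|_2\|w\|_6\le C\|w\|_2(\|w\|_2+\|\na w\|_2)$. By Young's
inequality, therefore,
\[
 \ddt\io n^{12}\le C\io n^{12}-12\mu\io n^{13}\qquad\text{on }I_0.
\]
By H\"older's inequality, $\rho:=\|n\|_{12}$ thus satisfies $\rho'\le k_1\rho-k_2\rho^2$ with some
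$k_1>0$ and $k_2:=\mu|\Om|^{-1/12}$. This means that $(1/\rho)'\ge k_2-k_1/\rho$, whence
$1/\rho\ge\frac{k_2}{k_1}(1-e^{-k_1\tau})$ on $I_1$.
\end{proof}

One linear lemma will serve for all three equations.

\begin{lemma}\label{lem:lin}
For $p\in(3,\infty)$ and $L>0$ there is $C>0$ with the following property. Let $k\in\{1,2,3\}$, and
let $w\in C^{2,1}(\Ombar\times\overline{I_k})$ solve one of the problems \eqref{lin} with
$G=g-(b\cdot\na)w$, where
\[
 \sup_{I_k}\|b\|_p+\|g\|_{L^p(\Om\times I_k)}+\|w\|_{L^p(\Om\times I_k)}\le L.
\]
Then $\|w\|_{W^{2,1}_p(\Om\times I_{k+1})}\le C$.
\end{lemma}

\begin{proof}
Choose a smooth function $\xi\colon\R\to[0,1]$ with $|\xi'|\le\frac2\tau$ which vanishes near the
left endpoint of $I_k$ and equals $1$ on $I_{k+1}$. Then $v:=\xi w$ solves \eqref{lin} with
right-hand side $\xi g+\xi'w-(b\cdot\na)v$ and zero initial value. As $p>3$, the embedding
$W^{2,p}(\Om)\hookrightarrow C^1(\Ombar)$ is compact. By Ehrling's lemma, for each $\eta>0$,
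\[
 \|(b\cdot\na)v\|_p\le L\|\na v\|_\infty\le\eta\|v\|_{W^{2,p}}+C(\eta,L)\|v\|_p.
\]
We insert this into the estimate in (R) and absorb the first term by taking $\eta$ small.
\end{proof}

\begin{lemma}\label{lem:window}
There is $C>0$ such that $y_\eps(t_0)\le1$ implies
$\|(\nep,\cep,\uep)\|_{W^{2,1}_6(\Om\times I_4)}\le C$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:lin} to the three lines of \eqref{table} in turn, using
Lemma~\ref{lem:L12} each time.

On $I_1$, the functions $u$, $Yu$ and $m\na\Phi+f$ are bounded in $L^6(\Om)$. Hence $u$ is bounded
in $W^{2,1}_6(\Om\times I_2)$, and in particular in $L^\infty(\Om\times I_2)$.

On $I_2$, the functions $c$, $u$ and $F(n)c$ are therefore bounded in $L^{12}(\Om)$. Hence $c$ is
bounded in $W^{2,1}_{12}(\Om\times I_3)$.

On $I_3$, the drift in the last line of \eqref{table} is bounded in $L^6(\Om)$. Since $n$ and
$\Delta c$ are bounded in $L^{12}(\Om\times I_3)$, the corresponding $g$ is bounded in
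$L^6(\Om\times I_3)$. Hence $n$ is bounded in $W^{2,1}_6(\Om\times I_4)$.
\end{proof}

\subsection{Smoothness of the limit}

From now on, $(n,c,u)$ is the weak solution from Proposition~\ref{prop:limit}. The times at which
$y_\eps$ is small may depend on $\eps$. Fatou's lemma removes this difficulty, because a bound along
a subsequence suffices to bound the limit.

\begin{lemma}\label{lem:sobolev}
There are $T_0>0$ and $C>0$ such that $\|(n,c,u)\|_{W^{2,1}_6(\Om\times(t,t+\tau))}\le C$ for all
$t\ge T_0$. In particular, with $\sigma:=\min\{\beta,\frac17\}$,
\begin{equation}\label{holder}
 \sup_{t\ge T_0}\,\|(n,c,u,\na n,\na c,\na u)\|_{C^{\sigma,\frac\sigma2}(\Ombar\times[t,t+2])}<\infty.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{yint} and Fatou's lemma, $\underline y:=\liminf_{j\to\infty}y_{\eps_j}$ is integrable over
$(0,\infty)$. Choose $T_0>5\tau$ with $\int_{T_0-5\tau}^\infty\underline y<\tau$. For each
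$t\ge T_0$ there is then $t_0\in(t-5\tau,t-4\tau)$ with $\underline y(t_0)<1$. Thus
$y_{\eps_j}(t_0)\le1$ for infinitely many $j$, and $(t,t+\tau)\subset I_4$. By
Lemma~\ref{lem:window}, a subsequence of the approximate solutions converges weakly in
$W^{2,1}_6(\Om\times(t,t+\tau))$. Its limit is $(n,c,u)$, which inherits the bound. The embedding in
(R) gives \eqref{holder}.
\end{proof}

This weak convergence preserves the boundary conditions, so $(n,c,u)$ is a strong solution for
$t>T_0$.

\begin{lemma}\label{lem:schauder}
With $\gamma:=\frac\sigma2$, we have
$n,c,u\in C^{2+\gamma,1+\frac\gamma2}(\Ombar\times[T_0+2,\infty))$.
\end{lemma}

\begin{proof}
Let $w\in W^{2,1}_6$ solve \eqref{lin} in $\Om\times(t,t+2)$, and let $\xi$ be a smooth cut-off that
vanishes near $t$ and equals $1$ on $[t+1,t+2]$. Applied to $\xi w$, (H) bounds $w$ on
$\Ombar\times[t+1,t+2]$ in terms of the norms of $w$ and $G$ in
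$C^{\sigma,\frac\sigma2}(\Ombar\times[t,t+2])$, with a constant independent of $t$.

By \eqref{holder} and \eqref{force}, this applies for $t\ge T_0$ to $c$, with $G=-nc-u\cdot\na c$,
and to $u$, with $G=n\na\Phi+f-(u\cdot\na)u$. In particular,
$\Delta c\in C^{\sigma,\frac\sigma2}(\Ombar\times[T_0+1,\infty))$. For $t\ge T_0+1$ it then also
applies to $n$, with $G=\kappa n-\mu n^2-\chi n\Delta c-(u+\chi\na c)\cdot\na n$.
\end{proof}

This is the only estimate in which the size of the H\"older norm of $f$ matters. Hence the proof is
equally valid if H\"older continuity in \eqref{force} and in Theorem~\ref{thm:main} is understood
locally in time.

\subsection{Convergence}

It remains to identify the limit. Oxygen could persist only if the bacterial mass were integrable in
time, and \eqref{loglower} rules this out for every $\kappa\ge0$.

\begin{lemma}\label{lem:conv}
As $t\to\infty$, we have $(n,c,u)(\cdot,t)\to(n_*,0,0)$ in $C^1(\Ombar)$.
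\end{lemma}

\begin{proof}
The function $\|n-n_*\|_2^2+\|\na c\|_2^2+\|u\|_2^2$ is integrable over $(0,\infty)$, by
\eqref{yint}, \eqref{V} and weak lower semicontinuity. It is uniformly continuous on $[T_0,\infty)$
by \eqref{holder}, so it tends to zero. Moreover,
\begin{equation}\label{massc}
 \ddt\io c=-\io nc\le0\qquad\text{for }t>T_0+2,
\end{equation}
so the mean value of $c$ decreases to some $c_\infty\ge0$. By Poincar\'e's inequality,
$(n,c,u)(\cdot,t)\to(n_*,c_\infty,0)$ in $L^2(\Om)$. By \eqref{holder} and the Arzel\`a--Ascoli
theorem, the convergence holds in $C^1(\Ombar)$.

Suppose that $c_\infty>0$. Then $c\ge\frac12c_\infty$ for large $t$, and \eqref{massc} shows that
$N:=\int_0^\infty\!\io n$ is finite. On the other hand, Jensen's inequality and \eqref{loglower}
give
\[
 \frac1{|\Om|}\io\nep(t)\ge\exp\Big(-\frac1{|\Om|}\Big(C+\mu\int_0^t\!\io\nep\Big)\Big)
 \qquad\text{for all }t>0.
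\]
Since $n_{\eps_j}\to n$ in $L^2(Q_T)$ for every $T$, it follows that
$\io n(t)\ge|\Om|e^{-(C+\mu N)/|\Om|}$ for a.e.\ $t>0$. This contradicts $N<\infty$. Hence
$c_\infty=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma~\ref{lem:schauder} gives the regularity, with $T:=T_0+2$, and Lemma~\ref{lem:conv} gives the
convergence.
\end{proof}

\end{document}
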